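# Strange attractors and self-localized chaos in small rings of phase oscillators with global feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a ring of $N$ identical Kuramoto–Sakaguchi oscillators with a cosine coupling kernel and a phase lag controlled by the global order parameter. Chaotic attractors have been observed in this system in simulations with 10 and 20 oscillators. We prove that it has strange attractors for every $N\ge10$, for weakly modulated coupling and a set of feedback gains of positive measure. They carry Sinai–Ruelle–Bowen (SRB) measures and include chaotic weak chimeras. For every $N\ge7$ we also construct a horseshoe of self-localized patterns whose position can follow any prescribed walk. Both results rest on an explicit algebraic map that governs the succession of phase slips.

**In a chimera state, identical oscillators split into groups with different dynamics. A global feedback makes such states visible in small rings, where they consist of phase slips of single oscillators. So far the evidence for chaos in these patterns has been numerical. Here we derive a map that tells which oscillator slips next and how each slip affects the others. The map is simple enough to be analyzed by hand. It yields stable regular patterns, period doubling and chaotic attractors for every ring of at least ten oscillators.**

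## I. Introduction

Chimera states were found by Kuramoto and Battogtokh [1] and named by Abrams and Strogatz [2]. In simulations of finite rings they eventually collapse to coherence [3], which can be prevented by feedback [4]. Wolfrum, Omel'chenko and Sieber [5] studied the feedback system

$$\dot\theta_k=-\frac1N\sum_{l=1}^N(1+Ac_{kl})\sin(\theta_k-\theta_l+\alpha),\qquad \alpha=\frac\pi2-K(1-r),\tag{1}$$

where $c_{kl}=\cos\frac{2\pi(k-l)}N$ and $re^{i\Theta}=N^{-1}\sum_le^{i\theta_l}$. For $A=0.9$ and $N=10,20$ they observed regular and chaotic sequences of phase slips. They explained these qualitatively by local activation and global inhibition.

For finite networks, Ashwin and Burylko [6] introduced *weak chimeras*, on which some oscillators are frequency locked and others are not. Regular weak chimeras have been treated analytically [6,7]. Bick and Ashwin [8] proved a persistence theorem for weakly coupled populations. Their chaotic examples use several harmonics in the coupling, and the chaos is established numerically. For sinusoidal coupling, chaos and chaotic chimeras have been found numerically in two or three populations [9–11]. We know of no earlier proof of chaos for (1).

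We give such a proof for small $A>0$. Our variables are adapted from the Watanabe–Strogatz theory of the case $A=0$ [12], whose perturbations have been studied in [13]. The final rescaling to the quadratic family follows homoclinic bifurcation theory [14,15], and the SRB measures come from a theorem of Wang and Young [16].

## II. Symmetries and the slip map

System (1) commutes with phase shifts, which we factor out, and with rotations and reflections of the indices $k\in\mathbb Z_N$. Throughout, $N\ge7$ is fixed and

$$p=\frac2{N-2},\qquad E=\frac1{1-p},\qquad \gamma_q=\cos\frac{2\pi}N-\cos\frac{2\pi q}N,\qquad P=\prod_{q=2}^{N-2}\gamma_q .$$

Note that $\gamma_{\pm1}=0$. An oscillator *slips* when it gains one turn on all the others while these remain close together.

For $A=0$, let one oscillator lead a cluster of $N-1$ by the phase $\varphi$. Then $r=|N-1+e^{i\varphi}|/N$ and, with $\beta=K(1-r)$,

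$$\dot\varphi=F(\varphi)=\frac2N\sin\frac\varphi2\Big[(N-2)\sin\frac\varphi2\cos\beta-N\cos\frac\varphi2\sin\beta\Big].$$

Put $\kappa=Nr^2\sin\beta/(N-2)$ and

$$K_c=\min_{0<\varphi\le\pi}\frac{\arctan\big(\frac{N-2}N\tan\frac\varphi2\big)}{1-r(\varphi)},\qquad \lambda(K)=\exp\Big(-\int_0^{2\pi}\frac{\kappa}{F}\,d\varphi\Big).$$

For $0<K<K_c$ we have $0<\beta<\min(\varphi/2,\pi-\varphi/2)$ and $F>0$ on $(0,2\pi)$. The ratio $\sin\beta/F$ increases with $\beta$, so $\lambda'(K)<0$. At $K=K_c$ the function $F$ acquires an interior zero, so $\lambda\to0$ as $K\uparrow K_c$.

A *state after the slip of $j$* is a vector $y=(y_k)_{k\ne j}$, taken modulo a common constant. The index $m$ of its largest entry is the *leader*, and the numbers $z_k=y_m-y_k$, $k\ne j,m$, are the *gaps*. The *slip map* produces the state after the slip of $m$:

$$\varepsilon=\lambda\Big(\prod_{k\ne j,m}z_k\Big)^{p},\qquad y_k'=\frac{\varepsilon}{z_k}-\gamma_{k-m}\quad(k\ne j,m),\qquad y_j'=-\gamma_{j-m}.\tag{2}$$

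The terms $\gamma_{k-m}$ favor the neighbors of $m$ and thus express local activation. The factor $\lambda$ expresses global inhibition.

**Theorem 1.** *For small $A>0$, system (1) has Poincaré sections $\Sigma_j$ with coordinates $y$ and the following property. Take a compact set of pairs $(y,K)$, $0<K<K_c$, on which $y$ has a unique leader $m$ and $y'$ also has a unique leader. If $A$ is small enough, the corresponding trajectories go from $\Sigma_j$ to $\Sigma_m$ with exactly one slip, that of $m$. As $A\to0$, the transition map converges to (2) together with all derivatives in $y$ and $K$.*

## III. Regular and irregular patterns

### A. Period doubling and chaotic attractors

Let $\mathcal P_L$ be the sequence of slips that runs through $L$ consecutive sites, jumps back by two, and repeats:

$$1,2,\dots,L,\quad L-2,L-1,\dots,2L-3,\quad 2L-5,\dots\pmod N .$$

The pattern whose period doubling cascade was observed in [5] is $\mathcal P_4$.

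**Theorem 2.** *Let $N\ge10$ and $n\in\mathbb N$. For every sufficiently large $L$ there are an interval $I_L\subset(0,K_c)$ and a number $A_L>0$ such that the following holds for $0<A<A_L$. For $K\in I_L$, system (1) has a trapping region in which all trajectories follow $\mathcal P_L$. Moreover:*

1. *For $K$ in a subset of $I_L$ of positive Lebesgue measure, this region contains a strange attractor. It supports an ergodic SRB measure with one positive Lyapunov exponent and a basin of positive volume.*
2. *For each $i\le n$ there is a subinterval of $I_L$ with a stable relative periodic solution having $2^iL$ slips per period.*
3. *If $L\equiv3\pmod N$, these attractors are weak chimeras. Oscillators $1,2,3$ share one mean frequency, and the other $N-3$ share a smaller one.*

### B. Self-localized patterns

Say that a pattern has position $c$ and orientation $\sigma=\pm1$ if the last two slips were $c-\sigma$ and $c$. We define two moves.

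- **T:** the next slips are $c+\sigma,\ c-2\sigma,\ c-\sigma$, leading to $(c-\sigma,\sigma)$.
- **R:** the next slips are $c-2\sigma,\ c+\sigma,\ c$, leading to $(c,-\sigma)$.

**Theorem 3.** *Let $N\ge7$, let $K<K_c$ be close to $K_c$, and let $A>0$ be small enough, depending on $K$. Then (1) has a uniformly hyperbolic invariant set on which every two-sided sequence of moves T and R is realized.*

In particular, the position can follow any nearest-neighbor walk on the ring. Concatenations of the blocks RR and TRTR, started from $(2,+1)$, involve only the sites $-1,\dots,4$. For $N\ge8$ they give a weak chimera of positive entropy, in which six adjacent oscillators slip chaotically and the other $N-6$ never slip.

## IV. Derivation of the slip map

We prove Theorem 1. Since $\sum_lc_{kl}=0$, system (1) reads

$$\dot\theta_k=-r\cos(\theta_k-\Theta-\beta)+Ag_k,\qquad g_k=\frac1N\sum_lc_{kl}\big[\cos\beta-\cos(\theta_k-\theta_l-\beta)\big].$$

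Along the trajectories considered, $r$ stays away from zero, so the vector field is analytic.

**Variables.** Choose a reference oscillator $j$ and lift the phases so that $0<\theta_j-\theta_k<2\pi$. For $k\ne j$ put

$$\sigma_k=\sin\frac{\theta_j-\theta_k}2,\quad t_k=\cot\frac{\theta_j-\theta_k}2,\quad S=\Big(\prod_{k\ne j}\sigma_k\Big)^p,\quad U_k=St_k .$$

Let $a_k=r\sin(\theta_k-\Theta-\beta)$, so that $\sum_ka_k=-Nr^2\sin\beta$. For $A=0$, direct differentiation gives

$$\dot\sigma_k/\sigma_k=(a_j+a_k)/2,\qquad \dot t_k=-a_jt_k+r\cos(\theta_j-\Theta-\beta),$$

and hence $\dot S/S=a_j-\kappa$. Including the terms with $A$, we obtain

$$\dot U_k=-\kappa U_k+Sr\cos(\theta_j-\Theta-\beta)+AR_k,\tag{3}$$

$$R_k=\frac{S(g_k-g_j)}{2\sigma_k^2}+\frac p2U_k\sum_{l\ne j}t_l(g_j-g_l).$$

We also have the identity $S^N=\prod_k(S^2+U_k^2)$. Suppose that all $U_k$ have the same sign and are of the same small order $x$. Near coherence the identity then determines $S\asymp x^{2-2/N}$ analytically, so the $U_k$ are coordinates. The phase differences are $O(\psi)$ modulo $2\pi$, where $\psi=x^{1-2/N}$.

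Define $\Sigma_j$ by $\max_kU_k=-A$, with coordinates $y=U/(A\chi)$. The constant $\chi(K)>0$ is chosen below.

**Change of reference.** Let $m$ be the leader, and mark by a hat the variables with reference $m$. Write $s_{kl}=|\sin\frac{\theta_k-\theta_l}2|$. Then

$$Z_k:=U_m-U_k=\frac{S\,s_{mk}}{s_{jm}s_{jk}},\qquad G:=\Big(\prod_{k\ne j,m}Z_k\Big)^p=\frac{S\hat S}{s_{jm}^2}.$$

This gives the exact relations

$$\hat U_k-\hat U_j=G/Z_k,\qquad \hat U_j=G(1-s_{jm}^2)/|U_m|.\tag{4}$$

Thus the slip of $m$ starts with all $\hat U_k$ positive and of order $A$. The scaled differences $\hat y_k=(\hat U_k-\hat U_j)/(A\chi)$ start at $(\prod z)^p/z_k$, with $\hat y_j=0$.

**Beginning and end of the slip.** Fix a small $x_0$ and let $x=\hat U_j$ grow from order $A$ to $x_0$. Here $\beta$, $\kappa$ and $g_k$ are $O(\psi^2)$, while $\hat S\asymp x\psi$ and $R_k=O(\hat S)$. By (3), $\dot x\asymp\hat S$ and

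$$d\hat y/dx=O(1)+O(x^{-2/N})\,\hat y .$$

So $\hat y$ changes by $O(x_0^{1-2/N})$, uniformly in $A$. The same estimate holds at the end of the slip. There we take $x=-\hat U_{m'}$, where $m'$ is the next leader, and $x$ decreases from $x_0$ to $A$.

**Middle of the slip.** In between, $\varphi=\theta_m-\theta_j$ stays in a compact subset of $(0,2\pi)$, and the other phases differ by $O(A)$. Equation (3) gives the regular perturbation problem

$$\dot\varphi=F(\varphi)+O(A),\qquad \frac{d\hat y_k}{dt}=-\kappa\hat y_k+(c_{km}-c_{jm})\frac{W(\varphi)}\chi+O(A),$$

where $W=N^{-1}\sin^{1+p}(\varphi/2)\sin(\varphi/2+\beta)>0$. Choose

$$\chi=\int_0^{2\pi}\frac WF\exp\Big(-\int_\varphi^{2\pi}\frac\kappa F\Big)d\varphi .$$

Letting $A\to0$ and then $x_0\to0$, we find that the slip replaces $\hat y_k$ by $\lambda\hat y_k+c_{km}-c_{jm}$. Together with (4), this is (2) up to a common constant.

All these estimates hold for $(y,K)$ in a small complex neighborhood of the given compact set, if we integrate in $x$ and $\varphi$ along nearby complex segments. The transition maps are therefore holomorphic and converge uniformly there. Cauchy's estimates give convergence of the derivatives. ∎

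## V. Self-localized chaos

From now on we study (2) as $\lambda\to0$. With the leader prescribed, (2) is holomorphic. All $O$ and $o$ estimates are uniform on fixed complex polydiscs in the indicated scaled variables, and so extend to derivatives. For real data, the prescribed leader is the true one when all gaps are positive, which can be read off from the formulas.

After consecutive slips of $j-1$ and $j$ we use *run coordinates* $(\delta,\rho,v)$:

$$y_{j-1}=0,\quad y_{j+1}=\delta,\quad y_{j-2}=\gamma_2(\rho-1),\quad y_k=v_k-\gamma_{k-j}\ \text{ otherwise}.$$

We put $\eta=1-\rho+\delta/\gamma_2$, so that $\gamma_2\eta=y_{j+1}-y_{j-2}$.

To prove Theorem 3, take $j=2$. Let $\Gamma=\gamma_4-\gamma_2$, which is positive because $N\ge7$. Consider the two boxes

$$\delta=\lambda\Gamma e^{\xi},\qquad \eta=\pm C\lambda^{(3+p)E}e^{u+pE\xi},\qquad v=\lambda^{1/2}\hat v,$$

with $(u,\xi,\hat v)$ near zero and a constant $C>0$ chosen below.

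*First slip.* The leader $m$ is $3$ for the upper sign and $0$ for the lower sign. The other one of these two sites has the gap $\zeta=\pm\gamma_2\eta$. Site $1$ has the gap $\delta(1+o(1))$, and the remaining gaps are $\gamma_{k-2}+o(1)$. Hence $\varepsilon=\lambda(\zeta\delta P/\gamma_2)^p(1+o(1))$.

The site with gap $\zeta$ receives the value $D=(\varepsilon/\zeta)(1+o(1))\asymp\lambda^{-2}$. Every other site receives $-\gamma_{k-m}+o(1)$, because $\varepsilon/\delta\to0$. Relabel by $k\mapsto k+1$ for the upper sign and by $k\mapsto4-k$ for the lower sign. In both cases the last slip is now $4$, and $y_1=D$.

*Second slip.* The leader is $1$, the gaps are $D+\gamma_{k-4}+o(1)$, and $\varepsilon=\lambda D^2(1+o(1))$. The new leader is $2$, with gaps

$$z_0=\lambda\Gamma(1+o(1)),\qquad z_4=\lambda D(1+o(1)),\qquad z_k=\gamma_{k-1}+O(\lambda)\ \text{ otherwise}.$$

*Third slip.* Now $\varepsilon=\lambda(\lambda^2D\Gamma P/\gamma_3)^p(1+o(1))$, and $\rho'=\varepsilon/(\gamma_2z_0)$. Since $\lambda^2D$ tends to a constant times $(Ce^u)^{p-1}$, we can choose $C$ so that

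$$\rho'=e^{-p(1-p)u}+o(1),\qquad \delta'=\lambda\Gamma\rho'(1+o(1)),\qquad v'=O(\lambda).$$

In the original labels, the upper sign has produced the move T and the lower sign the move R.

Arriving in either box at a prescribed value $u'$ is an equation of the form $\rho'=1+O(\lambda)$. By Rouché's theorem it has a unique solution $u$, and $u=o(1)$. Each of the four transitions can thus be written in Shilnikov's cross form

$$(u,\xi',\hat v')=\Phi(u',\xi,\hat v),\qquad \Phi=o(1),\quad D\Phi=o(1).$$

For any sequence of signs, these relations define a contraction on sequences of points in the boxes. Its fixed point is the unique orbit with that itinerary. The smallness of $D\Phi$ is the cone condition for uniform hyperbolicity with one unstable direction. By Theorem 1 the hyperbolic set persists in (1) for small $A$. ∎

## VI. Chaotic attractors

Now let $N\ge10$, so that $p\le1/4$.

### A. Propagating slips

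In run coordinates, a step with leader $j+1$ has the gaps $\delta$, $\gamma_2\eta$ and $\gamma_{k-j}+\delta-v_k$. Up to relative errors $O(|\delta|+|v|)$,

$$\varepsilon=\lambda(\delta\eta P)^p,\quad \delta'=\frac\varepsilon{\gamma_2},\quad \rho'=\frac{\delta'}\delta,\quad v'_{j-2}=\frac{\delta'}\eta,\tag{5}$$

and the other $v'_k$ are $O(\varepsilon)$. Put $\delta=\delta_*e^\xi$ with $\delta_*=(\lambda P^p/\gamma_2)^E$. Suppose $\eta$ stays away from zero and $\operatorname{Re}\xi$ is bounded below. Then, up to errors $O(|\delta|+|v|)$, we get the parameter-free map

$$\xi'=p\,\big(\xi+\log(1-\rho)\big),\qquad \rho'=e^{\xi'-\xi}.\tag{6}$$

Let $\varkappa=1/p-1$. Map (6) has an invariant curve on which it acts as $\tau\mapsto p\tau$. The curve is defined by

$$\xi(\tau)=\tau+\sum_{i\ge1}p^i\log\big(1-\rho(\tau/p^i)\big),\qquad \rho(\tau)=e^{\xi(\tau)-\xi(\tau/p)}.$$

For large $\operatorname{Re}\tau$ this is a contraction on holomorphic functions with $|\xi-\tau|\le1$. The solution satisfies $|\xi-\tau|+|\rho|=O(e^{-\varkappa\operatorname{Re}\tau})$. We continue it to smaller $\tau>0$ by (6) as long as $\rho<1$.

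**Lemma.** *There is $\tau_*>0$ such that $\rho(\tau_*/p^i)<1$ for all $i\ge1$, $\rho(\tau_*)=1$, and $\frac{d\rho}{d\tau}(\tau_*)\ne0$.*

*Proof.* Write $\xi_i,\rho_i$ for the values at $p^i\tau$, and put $\eta_i=1-\rho_i$ and $b_i=e^{-\varkappa\xi_i}$. Then

$$\rho_{i+1}=(b_i\eta_i)^p=\Big(\frac{\rho_i\eta_i}{\eta_{i-1}}\Big)^p,\qquad b_{i+1}=b_i\rho_{i+1}^{-\varkappa}=\frac{\rho_{i+1}}{\eta_i}.\tag{7}$$

Call $\tau$ a *tie of order $i$* if $\rho_i=1$ and all earlier $\rho_l<1$.

If $\rho_i<1$ for all $i$, then $b_i$ increases to infinity. Indeed, a finite limit would force $\rho_i\to1$, and then (7) would give $\rho_{i+1}\to0$. Consequently $\eta_i<1/b_{i+1}\to0$.

*Step 1: a tie exists.* Suppose that $\rho<1$ on $(0,\infty)$, and take the largest $\tau$ with $\rho_0=1/2$. Put

$$q_i=\rho_i/\eta_i,\qquad \omega_i=d\xi_i/d\log\tau,\qquad k_i=\omega_i/\omega_{i-1}.$$

Differentiating (6) gives

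$$\omega_{i+1}=pq_i\omega_{i-1}-p(q_i-1)\omega_i,\qquad k_{i+1}=p+pq_i(1/k_i-1).\tag{8}$$

As $i\to-\infty$ we have $k_i\to p$ and $q_i\to0$. Hence $k_i\in[p,1]$ for very negative $i$, and this interval is invariant while $q_i\le1$. It follows that $0\le k_0-p\le q_{-1}$.

We now use (7) and $p\le1/4$.

- From $\rho_{-1}\eta_{-1}\le2^{-1/p}\le1/16$ we get $\rho_{-1}<0.067$ and $q_{-1}\le1.15\cdot2^{-1/p}$.
- The value $\rho_1=(4\eta_{-1})^{-p}$ lies between $4^{-p}$ and $3.7^{-p}$. Hence $q_1<0.77/p$, $\rho_1>0.7$ and $1.1p\le\eta_1\le0.3$.
- Since $2^{-1/p}\le p^2$, we have $q_{-1}q_1<p$.
- Since $2\rho_1\eta_1\ge1.5p\ge(3/4)^{1/p}$, we have $\rho_2\ge3/4$. Thus $q_2\ge3$ and $b_2>2$, and therefore $q_i>1$ for all $i\ge1$.

With $q_0=1$, recursion (8) gives

$$k_1=p/k_0,\qquad p\le k_2=p+q_1(k_0-p)<2p,\qquad k_3>p+3(\tfrac12-p)\ge1 .$$

For $q_i>1$, recursion (8) maps $(1,\infty)$ into $(-\infty,p)$, and it maps $(0,p)$ into $(p+(1-p)q_i,\infty)$. Since $q_i\to\infty$, two consecutive $\omega_i$ eventually have opposite signs. This remains true on a compact interval of $\tau$, on which $q_i\to\infty$ uniformly by Dini's theorem.

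From then on the signs alternate and $|\omega_{i+1}|\ge p(q_i-1)|\omega_i|$. So $|d\log\rho_i/d\log\tau|=|\omega_i-\omega_{i-1}|$ tends to infinity uniformly on the interval. This contradicts $1/2<\rho_i<1$.

*Step 2: there are ties of every order.* Let $\tau_0$ be the largest tie of order $0$. Then $\tau_0/p$ is a tie of order $1$, and $\rho_1\to0$ as $\tau\downarrow\tau_0$. Let $\tau_1$ be the first tie of order $1$ above $\tau_0$, and put $J_1=(\tau_0,\tau_1)$.

Suppose that $J_i$ is an open interval on which $\rho_l<1$ for $l\le i$, and whose endpoints are ties $\tau_{i-1},\tau_i$ of orders $i-1,i$. By (7), $\rho_{i+1}$ tends to $\infty$ at $\tau_{i-1}$ and to $0$ at $\tau_i$. The tie $\tau_{i+1}\in J_i$ of order $i+1$ closest to $\tau_i$, together with $\tau_i$, bounds the next interval $J_{i+1}$.

Since $\overline{J_{i+2}}\subset J_i$, a subsequence of the $\tau_i$ converges to a point $\tau_\infty$ at which all $\rho_i<1$.

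*Step 3: some tie is transversal.* The inverse of (7) is

$$b=b'(1-\eta')^\varkappa,\qquad \eta=(1-\eta')/b'.$$

On $\Omega=\{\operatorname{Re}b>R\}$, with $R$ large, it takes the graph $\eta=h_0=0$ to the graph of $h_1=1/b$.

Let $h$ be holomorphic on $\Omega$ with $|bh-1|\le1/2$. On its graph, $|b'-b-\varkappa|\le2\varkappa/3$. By Rouché's theorem, each $b\in\Omega$ comes from exactly one $b'\in\Omega$. The preimage of the graph over $\Omega$ is thus again a graph, with $bh=1+O(1/R)$.

We obtain uniformly bounded functions $h_1,h_2,\dots$ on $\Omega$. Their graphs are disjoint, since otherwise forward iteration would produce a zero of some $h_l$ with $l\ge1$.

Fix $i_0$ with $b_{i_0}(\tau_\infty)>R$, and write $(b,\eta)(\tau)$ for $(b_{i_0},\eta_{i_0})(\tau)$. If $\tau_i$ is close to $\tau_\infty$, then $(b,\eta)(\tau_i)$ lies on the graph of $h_{i-i_0}$. Pass to a further subsequence along which $h_{i-i_0}\to h_\infty$.

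By Hurwitz's theorem, $f_i=h_{i-i_0}-h_\infty$ has no zeros, except for at most one $i$. The gradient estimate for the positive harmonic function $-\log|f_i|$ gives, on compact sets,

$$|f_i'|\le C|f_i|\log(1/|f_i|).$$

The analytic function $f(\tau)=\eta(\tau)-h_\infty(b(\tau))$ satisfies $f(\tau_i)=f_i(b(\tau_i))\ne0$, and these values tend to zero. So $f$ has a zero of finite order at $\tau_\infty$. Hence

$$|f'/f|(\tau_i)\asymp|\tau_i-\tau_\infty|^{-1},\qquad \log(1/|f(\tau_i)|)\asymp\log|\tau_i-\tau_\infty|^{-1}.$$

If $d\rho_i/d\tau=0$ at $\tau_i$, then the curve $(b,\eta)(\tau)$ is tangent there to the graph of $h_{i-i_0}$, that is, $f'=f_i'\,db/d\tau$. For large $i$ this contradicts the preceding estimates. We may therefore take $\tau_*=p^i\tau_i$. ∎

### B. A fold in the return map

We follow one period of $\mathcal P_L$ in three stages.

**(a) The run.** Start after the slip of $1$, with leader $2$ and gaps

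$$z_0=\lambda\gamma_3e^x,\qquad z_k=\gamma_{k-1}+w_k\quad(k\ne0,1,2).$$

One step gives run coordinates at site $2$ with $\rho=O(\lambda^p)$, $v=O(\lambda)$ and

$$\xi=\xi^0:=\xi_\lambda+px+g(w),\qquad \xi_\lambda=p^2E\log(1/\lambda)+\text{const}.$$

Here $g$ is a fixed holomorphic function with $g(0)=0$.

Let $t=L-4$ and $\mu=p^t$. Define $\lambda_L$ by $\mu\xi_{\lambda_L}=\tau_*$, and put $\lambda=\lambda_Le^{-s}$. Then $1/\mu\asymp\log(1/\lambda_L)$ and $t=O(\log\log(1/\lambda_L))$.

We compare the next $t$ steps with the orbit of (6) through $(\xi(\xi^0),\rho(\xi^0))$. This orbit ends at $\tau=\mu\xi^0=\tau_*+O(\mu)$. Before that, $|1-\rho|$ and $\operatorname{Re}\xi$ are bounded below, so (6) has bounded derivatives along it. The initial mismatch is $O(\lambda^p)$ and each step adds an error $O(\lambda)$. The total error is therefore $O(C^t\lambda^p)=O(\lambda^{p/2})$.

We arrive at site $t+2$ with $\xi=\xi_*+o(1)$, where $\xi_*=\xi(\tau_*)$, with $v=O(\delta_*)$, and with

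$$H:=\eta/\mu=C_1\big(x+g(w)/p\big)+C_2s+o(1).\tag{9}$$

The constants $C_1=-p\frac{d\rho}{d\tau}(\tau_*)$ and $C_2=pEC_1$ are nonzero by the Lemma. Adjust $\lambda_L$ by a factor $1+o(1)$ so that $H=0$ at $x=w=s=0$.

Put $d=\delta_*(\lambda_L)$, so that $\lambda\asymp d^{1-p}$, and let $X=(\xi,v/d)$. Both $H$ and $X$ are bounded holomorphic functions of $(x,w,s)$ on a fixed polydisc. From now on, $s=d^p\tilde s$ with $\tilde s$ bounded.

**(b) The last two slips of the run.** Take a state at site $j=t+2$ with $\eta=d^Eu$, with $\xi$ near $\xi_*$, and with $v=O(d)$. By (5), the next state has

$$\delta_1=d^Ee^{p\xi}u^p(1+o(1)),\qquad \rho=o(1),\qquad v_{j-2}=B+o(1),\qquad B:=e^{p\xi}u^{p-1}.$$

The other $v_k$ are $o(1)$. Let $u$ be near the value $u_c$ for which $B=\gamma_3/2$ at $\xi=\xi_*$.

In the following step the leader is $j+2$, and site $j-2$ has the gap $\gamma_3-B+o(1)$. Hence

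$$\varepsilon=\lambda\big(\delta_1P(1-B/\gamma_3)\big)^p(1+o(1))=O(d^{E-p}).$$

Site $j$, whose gap was $\delta_1$, receives the large value

$$D=d^{-p}\tilde D,\qquad \tilde D=\gamma_2e^{-p\xi}\big[B(1-B/\gamma_3)\big]^p+o(1).\tag{10}$$

At $\xi=\xi_*$, the limit of $\tilde D$ has a nondegenerate maximum $\tilde D_c$ at $u=u_c$. This is the fold.

Shift the labels by $L-3$, so that $j$ becomes $1$. The last slip is then $3$, and

$$y_1=D,\qquad y_2=0,\qquad y_k=v_k-\gamma_{k-3}\ \text{ otherwise},\qquad v=O(d^{E-p}).\tag{11}$$

**(c) The jump back.** The leader is $1$, and the gaps are $z_2=D$ and $z_k=D+\gamma_{k-3}-v_k$. We treat $\tilde D$ and $\tilde v=v/d^p$ as independent variables on a fixed polydisc. Then

$$\varepsilon=\lambda D^2\Big(1+\frac pD\sum_{k\ne1,3}\gamma_{k-3}+o(d^p)\Big).$$

The new leader is $2$. The new gap at site $0$ is $\varepsilon(1/z_2-1/z_0)$, and the other new gaps are $\gamma_{k-1}+O(\varepsilon/D)$. In the coordinates of (a), this means

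$$x=d^p\Big(\frac{C_0}{\tilde D}-\frac{\tilde v_0}{\gamma_3}+o(1)\Big),\qquad w=O(\lambda D)=O(d^{1-2p}),\tag{12}$$

where $C_0=p\big[(N-1)\cos\frac{2\pi}N+1-\gamma_2\big]-\gamma_3$. For $N\ge10$ we have $\cos(2\pi/N)>0.8$, $\gamma_2\le0.5$ and $\gamma_3<1.2$, so $C_0>0$.

**The return map.** Since $p<1/3$, we have $w=o(d^p)$. Equations (9) and (12) give $H=d^p\nu$, with

$$\nu=C_1\Big(\frac{C_0}{\tilde D}-\frac{\tilde v_0}{\gamma_3}\Big)+C_2\tilde s+o(1).\tag{13}$$

Let $\tilde s_c=-C_0C_1/(C_2\tilde D_c)$. We work near $(\tilde D,\tilde v,\tilde s)=(\tilde D_c,0,\tilde s_c)$. The new value of $u$ is

$$u'=\Lambda\nu,\qquad \Lambda=\mu d^{p-E}\to\infty .$$

It remains to show that the transverse contraction outweighs this expansion. By (13) we may use $\nu$ as a coordinate in place of $\tilde D$. By (9) we may use $H$ in place of $x$.

At fixed $(\nu,\tilde s)$, the new value $X'$ thus depends on $\tilde v$ only through $w$, and this dependence is uniformly Lipschitz in $w$. By (12) and the Schwarz lemma,

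$$X'(\nu,\tilde v,\tilde s)-X'(\nu,0,\tilde s)=O(d^{1-2p}|\tilde v|).$$

On the image of stage (b), we have $\tilde v=O(d^{E-2p})$ by (11). Introduce the transverse coordinate $Y=X-X'(u/\Lambda,0,\tilde s)$. On a fixed polydisc around $(u_c,0,\tilde s_c)$, the return map becomes

$$u'=\Lambda\,\nu(u,Y,\tilde s),\qquad Y'=O(\Delta),\qquad \Delta=d^{1+E-4p},\tag{14}$$

and

$$\Lambda\Delta=\mu d^{1-3p}\to0 .$$

By (10) and (13), $\nu$ converges as $L\to\infty$. At the center of the polydisc its limit satisfies $\nu=\nu_u=0$, $\nu_{uu}\ne0$ and $\nu_{\tilde s}\ne0$.

### C. Period doubling and strange attractors

By the implicit function theorem, the equations $\nu_u=0$ and $Y'=Y$ have a solution $(u_0,Y_0)(\tilde s)$. Let $\nu_0$ and $Q$ be the values of $\nu$ and $\nu_{uu}/2$ there. Put

$$u=u_0+\frac{\mathsf x}{Q\Lambda},\qquad Y=Y_0+\Delta^{1/2}\Lambda^{-3/2}\,\mathsf y,\qquad a=Q(\Lambda^2\nu_0-\Lambda u_0).$$

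The function $a/\Lambda^2$ converges to a function of $\tilde s$ with a simple zero. So $a$ can serve as the parameter on any bounded set. The derivatives of $Y'$ are $O(\Delta)$, and Taylor expansion of (14) gives

$$(\mathsf x',\mathsf y')=(a+\mathsf x^2,\,0)+O\big(\Lambda^{-1}+(\Lambda\Delta)^{1/2}\big).\tag{15}$$

This holds on any bounded complex domain, and hence in $C^3$, jointly in $(\mathsf x,\mathsf y,a)$.

Let $I_L$ correspond to $a\in[-1.6,0]$. Since $\lambda'(K)\ne0$, the parameter $a$ is a smooth coordinate on $I_L$. By Theorem 1, for $L$ large and then $A$ small, the return map $T_a$ of (1), composed with the index shift, is arbitrarily $C^3$-close to $(a+\mathsf x^2,0)$.

For these $a$, the quadratic map sends an interval into its interior, which gives the trapping region. Its attracting cycles of periods $1,2,\dots,2^n$ persist, which proves statement 2 of Theorem 2.

For statement 1 we use the main theorem of [16] in the following form.

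> Let $I$ be an interval and $\mathbb D$ a closed ball. Let $F_a:I\times\mathbb D\to\operatorname{int}I$ be a $C^3$ family, and put $f_a=F_a(\cdot,0)$. Assume the following at some $a_*$.
>
> (i) $f_{a_*}$ has negative Schwarzian derivative, nondegenerate critical points and only repelling periodic orbits, and the orbits of its critical values stay away from the critical set.
>
> (ii) Each critical value moves with $a$ at a different speed than the point that continues its itinerary.
>
> (iii) $\partial_{\mathsf y}F_{a_*}\ne0$ at the critical points.
>
> Then every family of embeddings of $I\times\mathbb D$ into itself that is sufficiently $C^3$-close to $(F_a,0)$ has an SRB measure for a set of $a$ of positive measure.

Take $f_a=a+\mathsf x^2$ on $I=[-7/4,7/4]$, with $a$ near the real root $a_*\approx-1.54$ of $a^3+2a^2+2a+2$. At $a_*$ the third iterate of $0$ is a repelling fixed point, so (i) holds by Singer's theorem. The root is simple, which gives (ii).

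To obtain (iii), add an auxiliary variable $\mathsf y_0$ and consider

$$(\mathsf x,\mathsf y,\mathsf y_0)\mapsto\big(T_a(\mathsf x,\mathsf y)+(\epsilon_1\mathsf y_0,0),\ \epsilon_2\mathsf y_0\big),$$

with $\epsilon_1$ small and fixed and $\epsilon_2>0$ arbitrarily small. This is an embedding close to $(a+\mathsf x^2+\epsilon_1\mathsf y_0,0,0)$, so the theorem applies.

Some versions of the theorem also require bounded distortion of the Jacobian. This holds here too. The map $z_k\mapsto(\prod z)^p/z_k$ preserves volume, so (2) has the constant Jacobian $\pm\lambda^{N-2}$, and our coordinate changes have bounded distortion.

The resulting SRB measure and its unstable manifolds lie in $\mathsf y_0=0$, so it is an SRB measure for $T_a$. By (15), $T_a$ contracts two-dimensional areas. Hence exactly one exponent is positive and all others are negative. The ergodic components are again SRB measures, and their basins have positive volume [17]. Return times are bounded and the index shift has finite order, so these conclusions pass to the flow. This proves statement 1.

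Finally, let $L=MN+3$. Then the index shift is trivial. During each return, oscillators $1,2,3$ slip $M+1$ times and all others slip $M$ times. Phase differences within each of the two groups stay bounded, while the groups drift apart by $2\pi$ per return. This proves statement 3 and completes the proof of Theorem 2. ∎

## VII. Conclusions

For weakly modulated coupling, the phase slips of system (1) are governed by the explicit map (2). This map gives a proof that chaotic chimera attractors exist for every $N\ge10$, including the sizes simulated in [5]. It also shows that strictly self-localized chaos, confined to six oscillators, exists for every $N\ge8$.

The results are asymptotic. They require $K$ close to $K_c$ and $A$ small, with thresholds that we have not estimated. They do not cover the value $A=0.9$, or the torus breakup and intermittency reported in [5]. On the attractors of Theorem 2 every oscillator slips, and what is localized is the excess frequency. The strictly localized sets of Theorem 3 are of saddle type. Whether strictly localized chaos can also be attracting remains open.
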